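\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}
\usepackage{enumerate}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ldim}{ldim}
\DeclareMathOperator{\Gen}{Gen}

\newtheorem*{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{factA}{Fact A}
\newtheorem*{factB}{Fact B}
\newtheorem*{factC}{Fact C}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\CB}{{\mathbb B}}
\newcommand{\DC}{{\mathbb C}}
\newcommand{\DR}{{\mathbb R}}
\newcommand{\DQ}{{\mathbb Q}}
\newcommand{\DZ}{{\mathbb Z}}
\newcommand{\DG}{{\mathbb G}}
\newcommand{\Qab}{{\mathbb Q^{\mathrm{ab}}}}
\newcommand{\Qalg}{{\mathbb Q^{\mathrm{alg}}}}
\newcommand{\alg}{{\mathrm{alg}}}
\newcommand{\EA}{{\mathrm{EA}}}
\newcommand{\E}{{\mathrm{E}}}
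\newcommand{\M}{{\mathcal M}}
\newcommand{\hull}[1]{\lceil #1\rceil}
\newcommand{\sub}{\subseteq}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Definable closure and the matrix exponential]{Definable closure in Zilber's exponential fields and the matrix exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By an E-field we mean a field $F$ of characteristic $0$ equipped with a homomorphism $\E$ from its additive group to its multiplicative group. \emph{Throughout this paper, E-fields are algebraically closed and the kernel of $\E$ is an infinite cyclic group $\tau\DZ$.} The classical example is $\DC$. Zilber \cite{Z} constructed others, which satisfy the conclusion of Schanuel's conjecture and in which all suitable systems of exponential equations have generic solutions (see \ref{zilber}). As in \cite{KMO} we call them \emph{Zilber fields}. He conjectured that one of them, $\CB$, is isomorphic to $\DC$.

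Kirby, Macintyre and Onshuus \cite{KMO} determined which \emph{algebraic} numbers are pointwise definable in a Zilber field. They are the real abelian numbers, that is, the totally real elements of $\Qab$. The same paper gives a definition of $\pi$ which makes sense in all our E-fields. Aslanyan and Kirby \cite{AK} later found the model-theoretic algebraic closure of every subset of $\CB$. In \cite[\S6]{AK} they ask for a characterization of the definable closure, and they point to definable functions such as
\[
x\mapsto e^{e^{\sqrt x}}+e^{e^{-\sqrt x}}
\]
as evidence that there is no simple one.

We give such a characterization. The function above is the trace of $\Exp\Exp\left(\begin{smallmatrix}0&x\\1&0\end{smallmatrix}\right)$, where $\Exp$ is the matrix exponential, and this turns out to be typical. For $A\sub F$, let $\M(A)$ be the smallest subfield of $F$ which contains $A$ and is \emph{closed under $\Exp$}: whenever it contains the entries of a square matrix $X$, it contains those of $\Exp X$. In $\DC$ the field $\M(\pi)$ consists of real numbers. It contains $e$, $e^\pi$, the real abelian numbers, and the sum of $e^z$ over the roots $z$ of any nonzero rational polynomial. Our results are the following.

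\medskip

\noindent {\bf Theorem 1}: In any E-field, in particular in $\DC$, every element of $\M(A,\pi)$ is definable over $A$. If $2$ has a logarithm, it has both an $\exists\forall$-definition and a $\forall\exists$-definition.

\medskip

\noindent {\bf Theorem 2}: A subset $K$ of a Zilber field is definably closed if and only if it is a subfield, contains $\pi$, is closed under $\Exp$, and $K^\alg$ is strong (see \ref{strong}). In particular, the pointwise definable elements of a Zilber field are exactly the elements of $\M(\pi)$.

\medskip

\noindent {\bf Theorem 3}: Let $F$ be a Zilber field, or let $F=\DC$ and assume Schanuel's conjecture and that $\DC$ is exponentially-algebraically closed.
\begin{enumerate}[i.]
\item The elements definable by an existential formula with parameter $\pi$ are exactly those of $\M(\pi)$. The algebraic numbers among them are exactly the real abelian numbers.
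\item The elements definable by an existential formula without parameters are exactly those of $\M(\emptyset)$, and $\pi$ is not one of them.
\item No irrational algebraic number is definable by a Boolean combination of existential formulas without parameters.
\end{enumerate}

\medskip

In \ref{parameters} we turn Theorem~2 into a formula for the definable closure of an arbitrary set, and in \ref{size} we show that matrices of unbounded size are needed. Theorem~3(iii) shows that the quantifier complexity in Theorem~1 is optimal, even for $\sqrt2$. The proof of Theorem~2 rests on the theorem of Aslanyan and Kirby. The additional ingredient is that closure under $\Exp$ is a Galois-theoretic condition.

One would most like to have Theorem~2 for $\DC$, assuming only Schanuel's conjecture. This was left open in \cite{KMO} even for algebraic numbers, and we have not proved it. By work of Kirby and Zilber \cite{KZ}, $\DC$ is a Zilber field if one assumes Schanuel's conjecture, exponential-algebraic closedness, and the Zilber--Pink conjecture for tori; see Bays \cite{Ba} for recent work towards removing the last hypothesis. Theorem~3 does without that hypothesis, but it concerns only existential formulas.

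\section{Defining the matrix exponential}

\subsection{$\Exp$}\label{exp}

Let $X$ be an $n\times n$ matrix over $F$, with Jordan decomposition $X=S+U$, where $S$ is diagonalizable, $U$ is nilpotent and $SU=US$. Let $\E(S)$ be the matrix which acts as $\E(\lambda)$ on the $\lambda$-eigenspace of $S$, for each $\lambda$. We put
\[
\Exp X=\E(S)\sum_{k<n}\frac{U^k}{k!}.
\]
In $\DC$ this is the usual matrix exponential. Its graph is $\exists$-definable, by the same formula in every E-field: $Y=\Exp X$ if and only if there are an invertible $P$, a matrix $U$ and scalars $\lambda_1,\dots,\lambda_n$ with $U^n=0$, $UX=XU$ and
\[
X=P\,\mathrm{diag}(\lambda_i)\,P^{-1}+U,\qquad
Y=P\,\mathrm{diag}(\E(\lambda_i))\,P^{-1}\sum_{k<n}\frac{U^k}{k!}.
\]

\subsection{Galois theory}\label{galois}

For $A\sub F$, write $A^\EA$ for the smallest algebraically closed subfield of $F$ which contains $A$ and is closed under $\E$.

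\begin{lemma}
A subfield $K$ of $F$ is closed under $\Exp$ if and only if $K^\alg$ is closed under $\E$ and every element of $\Gal(K^\alg/K)$ commutes with $\E$. Consequently $\M(A)^\alg=A^\EA$ for every $A\sub F$.
\end{lemma}

\begin{proof}
Suppose $K$ is closed under $\Exp$. Let $\alpha$ be algebraic over $K$, with minimal polynomial $p$ of degree $n$, and let $C$ be the matrix of multiplication by $T$ on $K[T]/(p)$ in the basis $1,T,\dots,T^{n-1}$. Then $C$ is diagonalizable. For each root $\beta$ of $p$, the row vector $r=(1,\beta,\dots,\beta^{n-1})$ satisfies $rC=\beta r$, and so $r\Exp C=\E(\beta)r$. Comparing first coordinates gives
\[
\E(\beta)=q(\beta)\quad\text{for every root $\beta$ of $p$},
\]
where $q\in K[T]$ has the first column of $\Exp C$ as its coefficients. Hence $\E(\alpha)\in K^\alg$, and for $\sigma\in\Gal(K^\alg/K)$ we have $\sigma\E(\alpha)=q(\sigma\alpha)=\E(\sigma\alpha)$.

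Conversely, an algebraically closed subfield $L$ which is closed under $\E$ is closed under $\Exp$, and an automorphism of $L$ which commutes with $\E$ commutes with $\Exp$. So under the stated condition, the exponential of a matrix over $K$ is a matrix over $K^\alg$ fixed by the Galois group, and is therefore a matrix over $K$.

Finally, $\M(A)^\alg$ is closed under $\E$ and $A^\EA$ is closed under $\Exp$, so each contains the other.
\end{proof}

\subsection{Defining $\pi$}\label{pi}

The element $\E(\tau/4)$ is a square root of $-1$, and
\[
\pi=\frac{\tau}{2\E(\tau/4)}
\]
is unchanged when $\tau$ is replaced by $-\tau$. This is the element $\pi$ of \cite{KMO}. Recall from \cite[2.2]{KMO} that $\DZ$ is definable, and that by an argument of Laczkovich \cite{L} it is $\exists$-definable if $2$ has a logarithm. The formula
\[
\Gen(x):\quad \E(x)=1\wedge(\forall n,y)\left[\left(n\in\DZ\wedge\E(y)=1\wedge x=ny\right)\to n^2=1\right]
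\]
defines $\{\tau,-\tau\}$, and so
\[
\Pi(t):\quad(\forall j)\left[j^2=-1\to\left(\Gen(2jt)\wedge\E(jt/2)=j\right)\right]
\]
defines $\pi$. If $2$ has a logarithm, both formulas can be taken to be universal.

\subsection{Pointwise definition of elements of $\M(A,\pi)$}\label{programs}

An element $c$ of $\M(\bar a)$ is obtained from $\bar a$ by finitely many steps, each of which is a field operation or takes an entry of the exponential of a matrix. Quantifying over the intermediate results gives an existential formula $\psi(x,\bar y)$ such that $\psi(c,\bar a)$ holds and
\begin{equation}\label{program}
\parbox{0.8\textwidth}{for any tuple $\bar b$ in any E-field, $\psi(x,\bar b)$ has at most one solution, and any solution lies in $\M(\bar b)$.}
\end{equation}
So each $c\in\M(A,\pi)$ is defined by an existential formula $\psi(x,\pi)$ with further parameters from $A$. It is then defined over $A$ by each of
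\[
(\forall t)\left[\Pi(t)\to\psi(x,t)\right]
\quad\text{and}\quad
(\exists t)\left[\Pi(t)\wedge(\forall y)\left(\psi(y,t)\to y=x\right)\right].
\]
When $\Pi$ is universal these are $\forall\exists$ and $\exists\forall$ respectively. This proves Theorem~1. \qed

For rational $q$, the number $\cos(2\pi q)$ is an entry of $\Exp\left(\begin{smallmatrix}0&-2\pi q\\2\pi q&0\end{smallmatrix}\right)$. These numbers span the real abelian numbers, which therefore lie in $\M(\pi)$.

\section{The other direction: Zilber fields}

\subsection{Strong subspaces and hulls}\label{strong}

A \emph{subspace} is a $\DQ$-linear subspace $H$ of $F$. We write $F_H$ for the algebraic closure of $\DQ(H,\E(H))$, and if $H$ is finite-dimensional we put
\[
\delta(H)=\td(F_H/\DQ)-\dim H.
\]
The \emph{Schanuel Condition} (SC) says that $\delta(H)\geqslant0$ for all such $H$. We assume it from now on, and call $H$ \emph{tight} if it is finite-dimensional and $\delta(H)=0$. Both $0$ and $\DQ\tau$ are tight, and $\tau$ is transcendental.

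A subspace $H$ is \emph{strong} if
\[
\td(X,\E(X)/F_H)\geqslant\ldim_\DQ(X/H)
\]
for every finite $X\sub F$. Tight subspaces are strong. If $H$ is strong and $x\in F_H\smallsetminus H$, then $\E(x)$ is transcendental over $F_H$ and $H+\DQ x$ is again strong. Iterating, we see that $H^\EA$ is strong.

For any $A\sub F$ there is a smallest strong subspace containing $A\cup\{\tau\}$, the \emph{hull} $\hull A$ (see \cite[\S2]{AK}). It is the union of the hulls of the finite subsets of $A$. For finite $A$, it is the smallest of the finite-dimensional subspaces containing $A\cup\{\tau\}$ on which $\delta$ takes its minimum value.

\subsection{Zilber fields and weak Zilber fields}\label{zilber}

Let $V\sub\DG_a^n\times\DG_m^n$ be an irreducible variety, with coordinates $(\bar x,\bar y)$. It is \emph{free} if no function $\sum m_ix_i$ or $\prod y_i^{m_i}$, with $\bar m\in\DZ^n$ nonzero, is constant on $V$. It is \emph{rotund} if, for each integer matrix $R$ with $n$ columns, the image of $V$ under $(\bar x,\bar y)\mapsto(R\bar x,\bar y^R)$ has dimension at least the rank of $R$.

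\begin{definition}
$F$ is \emph{exponentially-algebraically closed} if the points $(\bar a,\E(\bar a))$ are Zariski dense in every free and rotund variety $V$. A \emph{weak Zilber field} is an exponentially-algebraically closed E-field which satisfies SC and in which $\E$ maps onto $F^\times$. It is a \emph{Zilber field} if, moreover, every free and rotund $V$ has a point $(\bar a,\E(\bar a))$ which is generic over any given finitely generated field of definition.
\end{definition}

The hypotheses on $\DC$ in Theorem~3 say precisely that it is a weak Zilber field. The field $\CB$ is the unique Zilber field of cardinality $2^{\aleph_0}$ with the countable closure property \cite{Z,BK}. We do not assume that property.

\subsection{Two known results}\label{facts}

\begin{factA}
Let $F$ be a Zilber field and $H$ a finite-dimensional strong subspace containing $\tau$. Let $\sigma$ be an automorphism of the field $\DQ(H,\E(H))$ such that $\sigma H=H$ and $\sigma\E(x)=\E(\sigma x)$ for $x\in H$. Then $\sigma$ is an elementary map of $F$.
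\end{factA}

Indeed, by \cite[3.6]{KMO} the space $H$ lies in a countable Zilber field $F'\prec F$, and by \cite[3.5]{KMO} the map $\sigma$ extends to an automorphism of $F'$. See \cite{K1,BK} for the underlying homogeneity.

\begin{factB}[Aslanyan and Kirby]
In a Zilber field, $\acl(A)=\hull A^\EA$ for every subset $A$. In particular, $\acl(A)$ is strong.
\end{factB}

This is \cite[Theorem~1.1]{AK}, where it is stated for $\CB$. To pass to any Zilber field $F$, we may assume that $A$ is finite, and choose a countable Zilber field $F'\prec F$ containing it. A countable Zilber field is determined by its exponential transcendence degree \cite[\S2.7]{K2}, so $F'$ embeds strongly in $\CB$. Embeddings of Zilber fields are strong if and only if they are elementary \cite[Theorem~3]{K2}. So both sides of the equation are the same whether computed in $F$, $F'$ or $\CB$.

\subsection{Proof of Theorem~2}\label{proof2}

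Suppose $K=\dcl(K)$. By Theorem~1, $K$ is a subfield which contains $\pi$ and is closed under $\Exp$. The elementary symmetric functions of a finite $K$-definable set lie in $K$, so $\acl(K)=K^\alg$. This is strong by Fact~B.

Conversely, suppose that $K$ satisfies the stated conditions, and put $L=K^\alg$. Then $L$ is strong, it contains $\tau$ because $\tau^2=-4\pi^2$, and it is closed under $\E$ by Lemma~\ref{galois}. So $\acl(K)=\hull K^\EA\sub L$.

Let $c$ be the unique solution of a formula $\phi(x,\bar a)$ with $\bar a$ in $K$. Then $c\in L$. Let $X$ consist of $\bar a$ and the finitely many field conjugates of $c$ over $K$, and put $H=\hull X\sub L$. Take any $\sigma\in\Gal(L/K)$. By Lemma~\ref{galois} it commutes with $\E$, so it preserves $\delta$ on subspaces of $L$. It also permutes $X$ and sends $\tau$ to $\pm\tau$. Thus $\sigma H$ contains $X\cup\{\tau\}$ and has the same dimension and the same value of $\delta$ as $H$, whence $\sigma H=H$. By Fact~A, $\phi(\sigma c,\bar a)$ holds, and so $\sigma c=c$. As $\sigma$ was arbitrary, $c\in K$.

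Finally, $\M(\pi)^\alg=(\DQ\tau)^\EA$ is strong, so $\M(\pi)$ is definably closed. It lies in $\dcl(\emptyset)$ by Theorem~1, and so equals it. \qed

\subsection{Arbitrary parameters}\label{parameters}

The same argument gives $\dcl(A)=\M(A,\pi)$ whenever $A\cup\{\tau\}$ spans a strong subspace. In general one must add finitely many invariants of the hull. Since $\dcl$ has finite character, it is enough to treat finite sets.

\begin{prop}
Let $A$ be a finite subset of a Zilber field and let $H=\hull A$. Let $G$ be the group of automorphisms of the field $\DQ(H,\E(H))$ which fix $A$ pointwise, map $H$ onto itself, and commute with $\E$ on $H$. Then $G$ is finite, and
\[
\dcl(A)=\M\left(\DQ(H)^G,\pi\right),
\]
where $\DQ(H)^G$ is the fixed field of $G$ in $\DQ(H)$.
\end{prop}

\begin{proof}
Let $\bar h$ be a basis of $H$. An element of $G$ is determined by its effect on $\bar h$, and is elementary by Fact~A. The type of $\bar h$ over $A$ is algebraic by Fact~B, so $G$ is finite.

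If $\bar h'$ is any realization of this type, its span contains $A\cup\{\tau\}$ and has the same dimension and the same value of $\delta$ as $H$. So its span is $H$, and $\bar h\mapsto\bar h'$ extends to an element of $G$. Hence the orbit $G\bar h$ is the set of realizations of an algebraic type, and is $A$-definable. It follows that $\DQ(H)^G\sub\dcl(A)$.

The field $K=\M(\DQ(H)^G,\pi)$ therefore satisfies $A\sub K\sub\dcl(A)$. As $G$ is finite, $H$ is algebraic over $\DQ(H)^G$, and so $K^\alg=H^\EA$, which is strong. By Theorem~2, $K$ is definably closed.
\end{proof}

\subsection{Large matrices are needed}\label{size}

\begin{prop}
Assume SC. For each $n$, there is a subfield which contains $\pi$ and is closed under the exponentials of matrices of size at most $n$, but does not contain $\M(\emptyset)$.
\end{prop}

\begin{proof}
We build chains of tight subspaces $H_i$ and of fields $L_i$, with $\DQ(H_i,\E(H_i))\sub L_i\sub F_{H_i}$, starting from $H_0=\DQ\tau$ and $L_0=\Qab(\tau)$. At each step we do one of two things. Either we keep $H_i$ and adjoin to $L_i$ a root of a polynomial over $L_i$ of degree at most $n$, or we choose $x\in L_i\smallsetminus H_i$ and put $H_{i+1}=H_i+\DQ x$ and $L_{i+1}=L_i(\E(\DQ x))$. The steps can be arranged so that $L=\bigcup L_i$ equals $\bigcup H_i$, and every polynomial over $L$ of degree at most $n$ splits in $L$. Then $L$ contains $\pi$ and is closed under the exponentials of matrices of size at most $n$.

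Let $p>n$ be an odd prime, and let $z_1,\dots,z_p$ be the roots of $T^p-2$. Over any field this polynomial either has a root or is irreducible, and it has no root in $L_0$. A step of the first kind has degree less than $p$, and a step of the second kind is a union of purely transcendental extensions. So no $z_j$ lies in $L$. As $L$ contains the roots of unity, no difference $z_j-z_k$ with $j\ne k$ lies in $L$ either.

The number $s=\sum_j\E(z_j)$ is the trace of the exponential of a rational matrix, so it lies in $\M(\emptyset)$. Fix $i$, and choose algebraic numbers $\bar w$ forming a $\DZ$-basis for the group generated by the $z_j$ modulo $H_i$. Since $H_i$ is strong, the elements of $\E(\bar w)$ are algebraically independent over $F_{H_i}$. The $z_j$ are distinct and nonzero modulo $H_i$, so $s$ is a nonconstant Laurent polynomial in $\E(\bar w)$ over $F_{H_i}$. Hence $s\notin F_{H_i}$ for every $i$, and $s\notin L$.
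\end{proof}

\section{Existential definitions}

In this section $F$ and $F'$ are weak Zilber fields, with kernels $\tau\DZ$ and $\tau'\DZ$. An existential formula involves only finitely many exponentials, so it can be transported by a map which respects $\E$ only on a finitely generated group. Such a map need not send $\tau$ to a generator of the kernel. (Embeddings which change the kernel also play a role in \cite{KZ} and \cite{K3}.) The decomposition in \ref{transfer} into exponential steps, logarithmic steps and one free variety is the standard one from \cite{Z,K1}.

\subsection{Extending embeddings}\label{extend}

A \emph{lattice} in a finite-dimensional subspace $H$ is a finitely generated subgroup which spans $H$. Let $\Lambda$ be a lattice in a tight subspace $H$. A \emph{$\Lambda$-embedding} is a field embedding $\sigma:F_H\to F'$ such that $\sigma\E(x)=\E(\sigma x)$ for all $x\in\Lambda$. In that case $\sigma(F_H)=F'_{\sigma H}$, and $\sigma H$ is tight.

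\begin{lemma}
Let $H$ be tight and let $x\notin H$, with $x\in F_H$ or $\E(x)\in F_H$. Then $H+\DQ x$ is tight. If $\Lambda$ is a lattice in $H+\DQ x$, every $(\Lambda\cap H)$-embedding $\sigma$ extends to a $\Lambda$-embedding.
\end{lemma}

\begin{proof}
By SC, exactly one of $x$ and $\E(x)$ is transcendental over $F_H$, and $H+\DQ x$ is tight. Replacing $x$ by a suitable $qx+h$, with $q\in\DQ^\times$ and $h\in H$, we may assume that $\Lambda=(\Lambda\cap H)\oplus\DZ x$.

If $x\in F_H$, then $\sigma x\in F'_{\sigma H}\smallsetminus\sigma H$, so $\E(\sigma x)$ is transcendental over $F'_{\sigma H}$. Send $\E(x)$ to $\E(\sigma x)$ and extend to the algebraic closure.

Suppose instead that $\E(x)\in F_H$. We claim that $\sigma\E(x)$ has a logarithm $x'\notin\sigma H$. If not, all its logarithms lie in $\sigma H$, and so $\tau'\in\sigma H$. Then $\E(\sigma\lambda)=1$ for some nonzero $\lambda\in\Lambda\cap H$, so $\E(\lambda)=1$ and $\tau\in H$. Moreover, for any logarithm $x'$ of $\sigma\E(x)$ there are $m\geqslant1$ and $\mu\in\Lambda\cap H$ with $mx'=\sigma\mu$. This gives $\E(mx)=\E(\mu)$, so $mx-\mu\in\tau\DZ\sub H$, contrary to $x\notin H$. The claim follows. By SC, such an $x'$ is transcendental over $F'_{\sigma H}$. Send $x$ to $x'$ and extend to the algebraic closure.
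\end{proof}

\subsection{Transferring existential formulas}\label{transfer}

\begin{prop}
Let $H$ be tight, let $\bar c$ be a tuple from $F_H$, and let $\phi$ be an existential formula with $F\models\phi(\bar c)$. There is a lattice $\Lambda_0$ in $H$ such that $F'\models\phi(\sigma\bar c)$ for every $\Lambda_0$-embedding $\sigma$.
\end{prop}

\begin{proof}
Introducing a variable for each argument of $\E$, we can write $\phi(\bar x)$ as $(\exists\bar z)\,\theta(\bar x,\bar z,\E(\bar z))$, where $\theta$ is a quantifier-free formula of the language of rings. Let $\bar z$ be a witness for $\bar c$. Let $\Lambda$ be the group generated by $\bar z$ and a basis of $H$, and put $\Lambda_0=\Lambda\cap H$.

Enlarge $H$ inside $\DQ\Lambda$ by steps of the kind in Lemma~\ref{extend} for as long as possible, arriving at a tight subspace $H_1$. Any $\Lambda_0$-embedding extends to a $(\Lambda\cap H_1)$-embedding $\sigma$. Write $\Lambda=(\Lambda\cap H_1)\oplus\DZ u_1\oplus\dots\oplus\DZ u_n$. If $n=0$ then $\sigma\bar z$ is a witness for $\sigma\bar c$.

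Otherwise, let $V$ be the locus of $(\bar u,\E(\bar u))$ over the algebraically closed field $F_{H_1}$. It is free because $H_1$ cannot be enlarged further, and rotund because $H_1$ is strong. Write $\bar z=\bar\lambda+R\bar u$, with $\bar\lambda$ a tuple from $\Lambda\cap H_1$ and $R$ an integer matrix. The condition
\[
\theta\left(\bar c,\ \bar\lambda+R\bar x,\ \E(\bar\lambda)\,\bar y^R\right)
\]
on $(\bar x,\bar y)$ is constructible over $F_{H_1}$ and holds at a generic point of $V$. So it holds on a dense open subset $W$ of $V$, defined over $F_{H_1}$. The variety $\sigma V$ is also free and rotund, so $\sigma W$ contains a point $(\bar u',\E(\bar u'))$ from $F'$. Then $\sigma\bar\lambda+R\bar u'$ is a witness for $\phi(\sigma\bar c)$.
\end{proof}

\subsection{Proof of parts (i) and (iii) of Theorem~3}\label{proof3a}

Take $H=0$ and $F'=F$ in Proposition~\ref{transfer}. Then $F_H=\Qalg$, and every automorphism of $\Qalg$ is a $\{0\}$-embedding. So conjugate algebraic numbers satisfy the same existential formulas, which proves (iii).

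Now take $H=\DQ\tau$. The isomorphism $\E(q\tau)\mapsto\E(q\tau')$ between the groups of roots of unity of $F$ and $F'$ extends to a field embedding of $\Qalg$. Since $\tau$ and $\tau'$ are transcendental, it extends further to an embedding of $F_H$ which sends $\tau$ to $\tau'$. This is a $\Lambda_0$-embedding for every lattice $\Lambda_0$ in $H$, and it sends $\pi$ to $\pi$. Hence \emph{all weak Zilber fields satisfy the same existential sentences with parameter $\pi$}.

Suppose that the existential formula $\phi(x,\pi)$ defines $c$ in $F$. That it has exactly one solution is a Boolean combination of existential sentences, so it also defines an element $b$ of $\CB$. By Theorem~2, $b\in\M(\pi)$, so $b$ satisfies an existential formula $\psi(x,\pi)$ with the property \eqref{program}. The sentence $(\exists x)[\phi\wedge\psi]$ then holds in $F$, and so $c\in\M(\pi)$. If $c$ is algebraic, then $b$ satisfies the same minimal polynomial, and $b$ is real abelian by \cite[Theorem~2]{KMO}. So $c$ is real abelian too. The reverse inclusions were shown in \ref{programs}. This proves (i). \qed

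\subsection{Tight subspaces}\label{tight}

Say that $H$ is \emph{built on} a tight subspace $H_0$ if there is a chain $H_0\subset H_1\subset\dots\subset H_m=H$ with $H_{i+1}=H_i+\DQ x_i$ and $x_i\in F_{H_i}\smallsetminus H_i$. Each $H_i$ is then tight, and $H_0^\EA$ is the union of the fields $F_H$ with $H$ built on $H_0$. Every element of $H_{i+1}\smallsetminus H_i$ has an exponential transcendental over $F_{H_i}$, so
\begin{equation}\label{algexp}
\text{if $x\in H$ and $\E(x)\in\Qalg$, then $x\in H_0$.}
\end{equation}

\begin{lemma}
If $H$ and $H'$ are tight, then $H\cap H'$ is tight and $F_{H\cap H'}=F_H\cap F_{H'}$. If moreover $H\sub H'$ and $H'$ is built on $H_0$, then $H$ is built on $H\cap H_0$.
\end{lemma}

\begin{proof}
By SC,
\[
\dim(H+H')\leqslant\td F_{H+H'}\leqslant\dim H+\dim H'-\td(F_H\cap F_{H'}).
\]
Therefore $\td(F_H\cap F_{H'})\leqslant\dim(H\cap H')\leqslant\td F_{H\cap H'}$. As $F_{H\cap H'}$ is an algebraically closed subfield of $F_H\cap F_{H'}$, the first assertion follows. For the second, intersect the chain defining $H'$ with $H$, and note that $H\cap H_{i+1}\sub F_H\cap F_{H_i}=F_{H\cap H_i}$.
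\end{proof}

\subsection{Rescaling the kernel}\label{rescale}

We need the following finiteness theorem, due to Laurent \cite{La} and in quantitative form to Evertse, Schlickewei and Schmidt \cite[Theorem~1.1]{ESS}. Laurent's work is also central to the proof of Fact~B in \cite{AK}.

\begin{factC}
Let $\Gamma$ be a subgroup of finite rank in the multiplicative group of a field of characteristic $0$, and let $a_1,\dots,a_s$ be nonzero elements of the field. Up to a common factor, the equation $\sum a_it_i=0$ has only finitely many solutions in $\Gamma^s$ for which no proper nonempty subsum vanishes.
\end{factC}

\begin{lemma}
Let $H$ be built on $\DQ\tau$. Let $\sigma$ be an automorphism of the field $F_H$ such that $\sigma H=H$, $\sigma\tau=N\tau$ for some integer $N\geqslant2$, and $\sigma\E(x)/\E(\sigma x)$ is a root of unity for every $x\in H$. If $c\in F_H$ is fixed by $\sigma$, then $c\in F_{H'}$ for some tight subspace $H'\subsetneq H$.
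\end{lemma}

\begin{proof}
Let $H'$ be the subspace of elements of $H$ with finite $\sigma$-orbit. The hypotheses pass to positive powers of $\sigma$, so we may assume that $\sigma$ fixes $H'$ pointwise. Clearly $\tau\notin H'$. Let $\tau,u_1,\dots,u_r$ be a basis of $H$ modulo $H'$. We claim that $\tau,\E(u_1),\dots,\E(u_r)$ are algebraically independent over $F_{H'}(c)$.

Suppose not. Then there is a relation
\[
\sum_\alpha p_\alpha\,\tau^{\alpha_0}\,\E(\alpha_1u_1+\dots+\alpha_ru_r)=0
\]
whose coefficients $p_\alpha\in\DQ[c,H',\E(H')]$ are not all zero. Expand each $p_\alpha$ as a sum of terms $a\E(h)$, with $h\in H'$ and $a\in\DQ[c,H']$ nonzero, and partition the resulting sum into minimal vanishing subsums. If each of these involved only one multi-index $\alpha$, every $p_\alpha$ would vanish. So there is a minimal vanishing subsum $\sum a_it_i=0$, with $\sigma a_i=a_i$ and $t_i\in\tau^\DZ\E(H)$, in which $t_1$ and $t_2$ come from different multi-indices $\alpha$ and $\beta$.

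For every $j\geqslant0$, the sum $\sum a_i\sigma^j(t_i)$ also vanishes and has no vanishing proper subsum. All the $\sigma^j(t_i)$ lie in the group generated by $N$, $\tau$ and $\E(H)$, since $\E(H)$ contains the roots of unity. This group has finite rank. By Fact~C, the ratio $w=t_2/t_1$ satisfies $\sigma^kw=w$ for some $k\geqslant1$.

Write $w=\tau^e\E(v)$, where $e=\beta_0-\alpha_0$ and $v\in H'+\sum_{l\geqslant1}(\beta_l-\alpha_l)u_l$. Then $N^{ke}\E(\sigma^kv-v)$ is a root of unity. By \eqref{algexp}, $\sigma^kv-v=q\tau$ for some $q\in\DQ$. So $N^{ke}$ is itself a root of unity, and $e=0$. Moreover $v-q\tau/(N^k-1)$ is fixed by $\sigma^k$, so $v\in H'+\DQ\tau$. Thus $\alpha=\beta$, a contradiction which proves the claim.

Since $H$ is tight and $r+1=\dim H-\dim H'$, the claim and SC give
\[
\td F_{H'}(c)\leqslant\dim H-(r+1)=\dim H'\leqslant\td F_{H'}.
\]
Hence $H'$ is tight and $c\in F_{H'}$.
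\end{proof}

\subsection{Proof of part (ii) of Theorem~3}\label{proof3b}

The elements of $\M(\emptyset)$ are $\exists$-definable by \ref{programs}. Conversely, let $c$ be defined by an existential formula $\phi(x)$ without parameters. By part (i), $c\in\M(\pi)\sub(\DQ\tau)^\EA$. By Lemma~\ref{tight} there is a smallest tight subspace $H$ with $c\in F_H$, and it is built either on $\DQ\tau$ or on $0$. Proposition~\ref{transfer}, with $F'=F$, provides a lattice $\Lambda_0$ in $H$ such that every $\Lambda_0$-embedding sends $c$ to a solution of $\phi$, and so fixes $c$.

Suppose that $H$ is built on $\DQ\tau$. Write $\Lambda_0\cap\DQ\tau=\DZ q\tau$, and choose an integer $N\geqslant2$ with $(N-1)q\in\DZ$. There is an automorphism of $\DQ(\tau)^\alg$ which fixes $\Qalg$ and sends $\tau$ to $N\tau$. As $\E(Nq\tau)=\E(q\tau)$, it is a $(\Lambda_0\cap\DQ\tau)$-embedding. By Lemma~\ref{extend} it extends to a $\Lambda_0$-embedding $\sigma$, and $\sigma c=c$. Now $\sigma H$ is tight and $c\in F_{\sigma H}$, so $H\sub\sigma H$ by minimality. The dimensions are equal, so $\sigma H=H$ and $\sigma$ is an automorphism of $F_H$. Every $x\in H$ has a nonzero multiple in $\Lambda_0$, so $\sigma\E(x)/\E(\sigma x)$ is a root of unity. Lemma~\ref{rescale} now contradicts the minimality of $H$.

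So $H$ is built on $0$, and $F_H\sub\DQ^\EA=\M(\emptyset)^\alg$. By Lemma~\ref{galois}, every element of $\Gal(\DQ^\EA/\M(\emptyset))$ commutes with $\E$. It therefore restricts to a $\Lambda_0$-embedding of $F_H$, and fixes $c$. Hence $c\in\M(\emptyset)$.

Finally, suppose $\pi\in\M(\emptyset)$. Then $\tau\in F_H$ for some $H$ built on $0$. Since $\E(\tau)=1$, SC forces $\tau\in H$, contrary to \eqref{algexp}. This completes the proof of Theorem~3. \qed

\subsection{The complex exponential field}\label{complex}

Schanuel's conjecture alone is enough to identify the definable elements of $\CB$ with specific real numbers. Under it, an embedding of $\DQ(\tau)^\alg\sub\CB$ into $\DC$ with $\tau\mapsto2\pi i$ and $\E(q\tau)\mapsto e^{2\pi iq}$ extends to an embedding $\sigma$ of the E-field $(\DQ\tau)^\EA$. As in \cite{K1}, one adjoins one exponential at a time and sends $\E(qx)$ to $e^{q\sigma x}$ for all rational $q$, which is possible because both $\E(x)$ and $e^{\sigma x}$ are transcendental over the fields already matched. The embedding commutes with $\Exp$. So the definable closure of $\emptyset$ in $\CB$ is isomorphic to the smallest subfield of $\DR$ which contains $\pi$ and is closed under the matrix exponential. By Theorem~1, every element of that subfield is definable in $\DC$.

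What remains open is whether $\DC$ defines anything else. An unconditional answer would need new transcendence results: $e+\pi$ is definable, and it is not known to be different from every algebraic number outside $\Qab$. Under the hypotheses of Theorem~3, no existential formula with parameter $\pi$ defines anything else. Our method stops there, because the point $\bar u'$ found in \ref{transfer} need not be generic, and so need not satisfy the same universal formulas as $\bar u$.

\end{document}
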